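\documentclass{article}
\usepackage[leqno]{amsmath}
\usepackage{amssymb,amsthm,hyperref}

\newtheorem{tm}{Theorem}[section]
\newtheorem{lm}[tm]{Lemma}
\newtheorem{pr}[tm]{Proposition}
\newtheorem{cor}[tm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Zb}{\mathbb Z}
\newcommand{\Pv}{\mathbf P}
\newcommand{\Ev}{\mathbf E}
\newcommand{\hP}{\widehat{\mathbf P}}
\newcommand{\hE}{\widehat{\mathbf E}}
\newcommand{\Fc}{\mathcal F}
\newcommand{\om}{\omega}
\newcommand{\ze}{\zeta}
\newcommand{\vr}{\varrho}
\newcommand{\ve}{\varepsilon}
\newcommand{\head}[1]{\par\bigskip\noindent{\bf #1}\par\nopagebreak\smallskip\noindent\ignorespaces}

\begin{document}

\title{A short proof of $t^{2/3}$ fluctuations for the second class particle
in the rate one totally asymmetric zero range process}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Bal\'azs and Komj\'athy that a second
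class particle in the constant rate totally asymmetric zero range process
fluctuates on the scale $t^{2/3}$. The upper bound compares the Hellinger
affinities of the input and the output of a finite box. The lower bound
follows from the upper bound, coalescence and one change of measure. No
estimate on currents, heights or last-passage times is needed, and the only
outside result used is Burke's theorem for a single queue. The proof covers
moments of all orders.
\end{abstract}

\noindent{\bf Keywords:} Zero range process, second class particle,
Burke's theorem, Hellinger affinity

\medskip\noindent{\bf 2020 Mathematics Subject Classification:} 60K35, 82C22

\section{Introduction}

The constant rate totally asymmetric zero range process (TAZRP) is a line of
queues indexed by $\Zb$, in which each nonempty queue passes a particle to its
right neighbor at rate one. Independent geometric queue lengths with mean
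$\vr=p/(1-p)$ are stationary for every $0<p<1$. A second class particle is an
extra particle that is served only when it is alone in its queue. Its position
$Q(t)$ advances at the characteristic speed $V_p=(1-p)^2$. Bal\'azs and
Komj\'athy \cite{BK} proved that the $m$th moment of $|Q(t)-V_pt|$ has order
$t^{2m/3}$ for $1\le m<3$. We give a simpler proof, valid for all $m>0$.

The argument of \cite{BK} belongs to the coupling method that Cator and
Groeneboom \cite{CG} introduced for Hammersley's process. The method was
carried to the corner growth model in \cite{BCS} and to asymmetric exclusion
in \cite{BS}, and was later streamlined in \cite{BSsimple,BKS}. Deviations of
$Q(t)$ are turned into deviations of currents, and the estimate is closed by
an identity between the current variance and the first absolute moment of the
second class particle.

Emrah, Janjigian and Sepp\"al\"ainen \cite{EJS1,EJS2} found a shorter route to
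upper bounds in exponential last-passage percolation. They replaced the
variance identity with a generating function identity of Rains \cite{R}, and
obtained optimal tails for exit points. Landon and Sosoe \cite{LS} took this
approach to the stochastic six vertex model and, through a limit, to the
second class particle of asymmetric exclusion. A recent general treatment
based on both identities is \cite{KSZ}.

Here we use neither identity and work with the second class particle itself.
The idea is as follows. Once $Q$ has left the box $\{0,\dots,n-1\}$, the
configuration in the box is what it would have been had the box started empty.
It should then carry no more information about $p$ than the arrivals to the
box do. The Fisher information of $n$ geometric variables is $n/(p(1-p)^2)$,
and that of Poisson arrivals during $[0,t]$ is $t/p$, so the comparison reads
$n\le V_pt$. Lemma \ref{lm:box} makes this rigorous, with Hellinger affinities
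in place of Fisher information. It bounds each tail of $Q(t)$ by a ratio of
two explicit numbers, for every $n$ and $t$. There is no bootstrap, no
expansion with error terms and no transfer from another model, and we never
couple more than two processes.

Several ideas are borrowed. Lemma \ref{lm:box} is the counterpart of the bound
in \cite{EJS1,EJS2} on the first step of a geodesic, and the combination of
monotonicity, two-sided initial data and the Cauchy--Schwarz inequality comes
from there. Our contribution is to apply Cauchy--Schwarz directly to the
likelihoods, as in the classical proof that processing data cannot decrease
Hellinger affinity. This removes the height function from the argument.
(Chatterjee \cite{C} used Hellinger affinity in a different way, for lower
bounds on fluctuations.) In the lower bound, the change of density on a
segment comes from \cite{BS} and appears also in \cite{BK}. Combining it with
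the upper bound follows the treatment of exit points in \cite{SS,EJS2}. The
comparison of currents or passage times that usually goes with it is replaced
by the coalescence argument of Lemma \ref{lm:window}.

\section{The process and the results}

\head{Construction and second class particles}
Attach independent rate one Poisson clocks to the sites of $\Zb$, independent
of the initial configuration $\om(0)\in\{0,1,\dots\}^\Zb$. When the clock at
$i$ rings and $\om_i>0$, one particle moves from $i$ to $i+1$. Almost surely
no two clocks ring together, and for each $t$ the clocks that are silent
during $[0,t]$ cut $\Zb$ into finite blocks that do not interact. So the
process can be built, and pathwise statements checked, one ring at a time.
Coupled processes always use the same clocks.

Let $Q_i^\om(t)$ be the path that starts at $i$ and steps one site to the
right whenever the clock at its position rings while that site is empty in
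$\om$. The process started from $\om(0)$ with one more particle at $i$ equals,
at time $t$, the configuration $\om(t)$ with one more particle at
$Q_i^\om(t)$. Thus $Q_i^\om$ is the \emph{second class particle} started at
$i$. Two such paths in the same process \emph{coalesce}: once they meet they
stay together, since they obey the same rule. We drop the superscript when the
process is clear, and write $Q=Q_0$.

For $0<p<1$ and $k=0,1,\dots$ set
\[
\mu_p(k)=(1-p)p^k,\qquad \hat\mu_p(k)=(k+1)(1-p)^2p^k,\qquad V_p=(1-p)^2 .
\]
The mean of $\mu_p$ is the density $\vr=p/(1-p)$, and $V_p=(1+\vr)^{-2}$.
Under $\Pv_p$ the initial occupation numbers are independent with law $\mu_p$.
Under $\hP_p$ the law at the origin is changed to $\hat\mu_p$. The particle
called $Q_a$ in \cite{BK} is $Q$ under $\hP_p$.

The density of $\hP_p$ with respect to $\Pv_p$ is $(1-p)(\om_0(0)+1)$. It is at
least $1-p$ and has second moment $1+p<2$. Hence, for every event $F$,
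\begin{equation}\label{eq:hat}
(1-p)\,\Pv_p(F)\le\hP_p(F)\le\sqrt{2\,\Pv_p(F)},
\end{equation}
which allows us to work under $\Pv_p$.

We rely on one classical fact; see \cite{B} or \cite[Theorem 2.1]{K}.

\begin{pr}[Burke's theorem]\label{pr:burke}
Suppose a single queue has initial length distributed as $\mu_p$, Poisson
arrivals of rate $p$, and a rate one service clock, all independent. Then its
departures during $[0,t]$ form a Poisson process of rate $p$, and its length
at time $t$ is independent of them and has law $\mu_p$.
\end{pr}

It has the following familiar consequence.
\begin{equation}\label{eq:stat}
\parbox{0.84\textwidth}{Under $\Pv_p$, the $\om_i(t)$, $i\in\Zb$, are
independent with law $\mu_p$ for each $t$, and the jumps across any one bond
form a Poisson process of rate $p$.}
\end{equation}
Indeed, replace the sites to the left of $-N$ with a Poisson source of rate
$p$. Applying the proposition at $-N,-N+1,\dots$ in turn gives both statements
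for this system. Up to time $t$ the replacement has no effect to the right of
any silent clock in $[-N,\infty)$, so we can let $N\to\infty$.

\head{Moments, current fluctuations and diffusivity}
The main theorem is the following.

\begin{tm}\label{tm:main}
Let $0<p<1$ and $0<M<\infty$. There are constants $0<t_0,C<\infty$ such that
for all $0<m\le M$ and $t\ge t_0$,
\[
C^{-1}\le\hE_p\biggl\{\Bigl|\frac{Q(t)-V_pt}{t^{2/3}}\Bigr|^m\biggr\}\le C.
\]
\end{tm}

The case $M=3$ contains \cite[Theorem 2.2]{BK} for every density $\vr>0$. That
theorem is printed with $\vr\ge0$, but positivity, which is assumed in the
introduction of \cite{BK}, is necessary: in the empty system $Q$ is a Poisson
process and fluctuates on the scale $t^{1/2}$.

We recall why these moments are of interest. With $j=\lfloor V_pt\rfloor$, the
current $J(t)$ across the characteristic is the number of jumps from $j$ to
$j+1$ by time $t$, minus $\om_1(0)+\dots+\om_j(0)$. The diffusivity is
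\[
D(t)=\frac1{t\vr(1+\vr)}\sum_{i\in\Zb}(i-V_pt)^2\,
\mathbf{Cov}_p\bigl(\om_i(t),\om_0(0)\bigr).
\]
The identities of \cite{BSexact} state that
$\mathbf{Var}_pJ(t)=\vr(1+\vr)\,\hE_p|Q(t)-j|$ and
$tD(t)=\hE_p(Q(t)-V_pt)^2$. They play no part in our proof of the theorem.
Together with its cases $m=1$ and $m=2$ they give the two corollaries of
\cite{BK}.

\begin{cor}
For large $t$, the ratios $\mathbf{Var}_pJ(t)/t^{2/3}$ and $D(t)/t^{1/3}$ are
bounded away from zero and infinity.
\end{cor}

Sections \ref{sc:ub} and \ref{sc:lb} prove the two halves of Theorem
\ref{tm:main}.

\section{Upper bound}\label{sc:ub}

\head{Coupling two processes}
Suppose $\eta(0)\le\om(0)$ at every site. A ring at site $k$ acts differently
on the two processes only if $\eta_k=0<\om_k$, and then it moves one unit of
$\om-\eta$ from $k$ to $k+1$. So $\eta(t)\le\om(t)$ for all $t$, and we may
view $\om-\eta$ as a collection of \emph{excess particles}. It does not matter
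which excess particle at a site is chosen to move.

\begin{lm}\label{lm:order}
If $\eta(0)\le\om(0)$, the following hold for every $i$ and at all times.
\begin{itemize}
\item[\rm(a)] $Q_i^\om\le Q_i^\eta$.
\item[\rm(b)] Excess particles that start in $[i,\infty)$ stay in
$[Q_i^\om,\infty)$.
\item[\rm(c)] Excess particles that start in $(-\infty,i]$ stay in
$(-\infty,Q_i^\eta]$.
\end{itemize}
\end{lm}

\begin{proof}
All these paths make only unit steps to the right, so an order between two of
them can break only when one leaves a site $k$ that they share. If $Q_i^\om$
leaves $k$, then $\om_k=\eta_k=0$. In that case $Q_i^\eta$ leaves too if it is
there, and no excess particle is there. This gives (a) and (b). If an excess
particle leaves $k$, then $\eta_k=0$, so $Q_i^\eta$ leaves too if it is there.
This gives (c).
\end{proof}

Since $\mu_p\{k,k+1,\dots\}=p^k$ increases with $p$, two products of geometric
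laws with sitewise ordered parameters can be coupled so that the
configurations are ordered, and are equal wherever the parameters are equal.
All couplings below are of this kind.

\head{Proof of the upper bound}
Fix $t>0$, an integer $n\ge1$ and $p,q\in(0,1)$. Put
\[
c=\sqrt{pq},\quad \delta=(\sqrt p-\sqrt q)^2,\quad
\alpha=e^{-\delta t/2},\quad
\beta=\Bigl(\frac{(1-p)(1-q)}{(1-c)^2}\Bigr)^{n/2}.
\]
Let $\pi_a$ be the Poisson mass function with mean $at$, and let
$\nu_a=\mu_a^{\otimes n}$. Direct substitution gives
\begin{equation}\label{eq:aff}
\sqrt{\pi_p\pi_q}=\alpha\,\pi_c,\qquad \sqrt{\nu_p\nu_q}=\beta\,\nu_c .
\end{equation}
In particular $\alpha=\sum\sqrt{\pi_p\pi_q}$ and $\beta=\sum\sqrt{\nu_p\nu_q}$.
These sums are the two Hellinger affinities of the Introduction.

\begin{lm}\label{lm:box}
If $q<p$, then $\Pv_p\{Q(t)\ge n\}\le\beta/\alpha$. If $q>p$, then
$\Pv_p\{Q(t)<n\}\le\alpha/\beta$.
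\end{lm}

\begin{proof}
Under $\Pv_{a,b}$ let the initial occupation numbers be independent, with law
$\mu_a$ at negative sites and $\mu_b$ at the others. The evolution in the box
$B=\{0,\dots,n-1\}$ during $[0,t]$, including its departures and the event
$\{Q(t)\ge n\}$, is determined by three things: the arrival times at site $0$
during $[0,t]$, the initial state $\om_B(0)$, and the clocks of $B$. Let $\Fc$
be the $\sigma$-field they generate.

The negative sites are not influenced by the others. So under $\Pv_{a,b}$
these three ingredients are independent, and by \eqref{eq:stat} the arrivals
are Poisson of rate $a$. Given their number $A$, the arrival times are
uniform, whatever $a$ is. Therefore $\Pv_{a,b}$ has density
$\pi_a(A)\,\nu_b(\om_B(0))$ on $\Fc$ with respect to a measure that does not
depend on $a,b$. By \eqref{eq:aff} and Cauchy--Schwarz, for $F\in\Fc$,
\begin{equation}\label{eq:cs}
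\begin{aligned}
\alpha\,\Pv_{c,p}(F)&\le\sqrt{\Pv_p(F)\,\Pv_{q,p}(F)},\\
\beta\,\Pv_{p,c}(F)&\le\sqrt{\Pv_p(F)\,\Pv_{p,q}(F)} .
\end{aligned}
\end{equation}

{\sl Case $q<p$.} Let $F_y=\{Q(t)\ge n,\ \om_B(t)=y\}$. By \eqref{eq:stat},
$\Pv_p(F_y)\le\nu_p(y)$. Now couple $\eta\le\om$ with laws $\Pv_q$ and
$\Pv_{q,p}$. The excess particles start in $[0,\infty)$. If $F_y$ occurs for
$\om$, then by Lemma \ref{lm:order}(b) none of them is in $B$ at time $t$, so
$\eta_B(t)=y$. Hence $\Pv_{q,p}(F_y)\le\nu_q(y)$. Since $c<p$, Lemma
\ref{lm:order}(a) and \eqref{eq:cs} give
\[
\alpha\,\Pv_p\{Q(t)\ge n\}\le\alpha\sum_y\Pv_{c,p}(F_y)
\le\sum_y\sqrt{\nu_p(y)\nu_q(y)}=\beta .
\]

{\sl Case $q>p$.} Let $F_k$ be the event that $Q(t)<n$ and exactly $k$
particles jump from $n-1$ to $n$ during $[0,t]$. By \eqref{eq:stat},
$\Pv_p(F_k)\le\pi_p(k)$. Now couple $\eta\le\om$ with laws $\Pv_{p,q}$ and
$\Pv_q$. The excess particles start to the left of $0$. If $F_k$ occurs for
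$\eta$, then by Lemma \ref{lm:order}(c) none of them has reached $n$, so $\om$
also makes exactly $k$ such jumps. Hence $\Pv_{p,q}(F_k)\le\pi_q(k)$. Since
$c>p$, Lemma \ref{lm:order}(a) and \eqref{eq:cs} give
\[
\beta\,\Pv_p\{Q(t)<n\}\le\beta\sum_k\Pv_{p,c}(F_k)
\le\sum_k\sqrt{\pi_p(k)\pi_q(k)}=\alpha .\qedhere
\]
\end{proof}

It remains to choose $q$. One value serves for the whole of each tail.

\begin{lm}\label{lm:tail}
If $t^{-1/3}<\min(V_p,1-V_p)$, then for all $r\ge0$,
\[
\Pv_p\{|Q(t)-V_pt|\ge rt^{2/3}\}\le3e^{-r/8}.
\]
\end{lm}

\begin{proof}
Note that $t>1$. We may assume $r\ge2$, as otherwise the bound exceeds one.
From $(1-c)^2-(1-p)(1-q)=\delta$ and $1+z\le e^z$ we get
\begin{align*}
(\beta/\alpha)^2&\le\exp\Bigl(\delta t-\frac{\delta n}{(1-c)^2}\Bigr)
\le\exp\Bigl(-\delta\,\frac{n-V_qt}{V_q}\Bigr)&&\text{if }q<p,\\
(\alpha/\beta)^2&\le\exp\Bigl(\frac{\delta n}{(1-p)(1-q)}-\delta t\Bigr)
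\le\exp\Bigl(-\delta\,\frac{V_qt-n}{V_q}\Bigr)&&\text{if }q>p.
\end{align*}
For the right tail take $q<p$ with $V_q=V_p+t^{-1/3}$, and
$n=\lceil V_pt+rt^{2/3}\rceil$. For the left tail take $q>p$ with
$V_q=V_p-t^{-1/3}$, and $n=\lfloor V_pt-rt^{2/3}\rfloor+1$; if this $n$ is not
positive, the left tail is empty. In each case the numerator in the last
exponent is at least $(r-2)t^{2/3}$, and $V_q<1$.

The map $z\mapsto(1-z^2)^2$ is $2$-Lipschitz on $[0,1]$, so
$\delta\ge(V_p-V_q)^2/4=t^{-2/3}/4$. By Lemma \ref{lm:box}, each tail has
probability at most $e^{-(r-2)/8}$. Finally, $2e^{1/4}<3$.
\end{proof}

Write $X=t^{-2/3}|Q(t)-V_pt|$. For $t$ as in Lemma \ref{lm:tail}, inequality
\eqref{eq:hat} gives $\hP_p\{X\ge r\}\le\sqrt6\,e^{-r/16}$. So for
$0<m\le M$,
\[
\hE_pX^m\le1+\hE_pX^M\le1+\sqrt6\cdot16^M\,\Gamma(M+1).
\]
This is the upper bound of Theorem \ref{tm:main}.

\section{Lower bound}\label{sc:lb}

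Lowering the density by order $t^{-1/3}$ shifts $Q(t)$ by order $t^{2/3}$. We
show that lowering it on a segment of length of order $t^{2/3}$ already
displaces one of two second class particles by that much. Such a change of
measure has a density with bounded second moment.

\head{Processes that agree on a segment}
Given $t>0$, an integer $n\ge1$ and a real $x$, consider the event
\[
G=\{Q_0(t)>x\}\cup\{Q_n(t)\le x\}.
\]

\begin{lm}\label{lm:window}
Let $\eta(0)\le\ze(0)$, with equality at the sites $|i|<n$. If
$Q_{-n}^\eta(t)\le x<Q_0^\eta(t)$, then $G$ occurs for $\ze$.
\end{lm}

\begin{proof}
Suppose not, so that $Q_0^\ze(t)\le x<Q_n^\ze(t)$. Paths that meet coalesce,
hence
\[
Q_{-n}^\eta(s)<Q_0^\eta(s)\quad\text{and}\quad Q_0^\ze(s)<Q_n^\ze(s)
\qquad\text{for all }s\le t.
\]
By Lemma \ref{lm:order}(b) and (c), $\eta(s)$ and $\ze(s)$ agree at every site
$k$ with $Q_{-n}^\eta(s)<k<Q_n^\ze(s)$. So whenever $Q_0^\eta$ and $Q_0^\ze$
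share a site, the processes agree there, and a ring moves both paths or
neither. They start together, so $Q_0^\eta(t)=Q_0^\ze(t)$. This contradicts
$Q_0^\ze(t)\le x<Q_0^\eta(t)$.
\end{proof}

\head{Proof of the lower bound}
Let $\ell=\lceil16t^{2/3}\rceil$. For large $t$ define $q<p$, $n$ and $x$ by
\[
V_q=V_p+2\ell/t,\qquad n=2\ell,\qquad x=V_pt+\ell=V_qt-\ell .
\]
Since $q\to p$ as $t\to\infty$, Lemma \ref{lm:tail} applies to $q$ for large
$t$. Let $\eta$ have law $\Pv_q$. Let $\ze$ start from the product measure
with marginals $\mu_q$ for $|i|<n$ and $\mu_p$ elsewhere. Couple them so that
$\eta(0)\le\ze(0)$, with equality for $|i|<n$. By Lemma \ref{lm:window},
translation invariance and Lemma \ref{lm:tail}, the probability that $G$ fails
for $\ze$ is at most
\[
\Pv_q\{Q(t)-n>x\}+\Pv_q\{Q(t)\le x\}
\le\Pv_q\{|Q(t)-V_qt|\ge\ell\}\le3e^{-2}<\tfrac12 .
\]

The joint law of $\ze(0)$ and the clocks has density
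$L=\prod_{|i|<n}(\mu_q/\mu_p)(\om_i(0))$ with respect to $\Pv_p$. By
Cauchy--Schwarz,
\begin{equation}\label{eq:com}
\tfrac14\le\bigl(\Ev_p(L\,\mathbf 1_G)\bigr)^2\le\Pv_p(G)\,\Ev_pL^2 .
\end{equation}
Each of the $2n-1<4\ell$ sites contributes to $\Ev_pL^2$ the factor
\[
\sum_{k\ge0}\frac{\mu_q(k)^2}{\mu_p(k)}
=1+\frac{(p-q)^2}{(1-p)(p-q^2)}\le1+\frac{\ell^2}{pV_p^2\,t^2}.
\]
Here we used $p-q^2\ge p(1-p)$ and $2\ell/t=V_q-V_p\ge2(1-p)(p-q)$. Thus
$\Ev_pL^2\le\exp\bigl(4\ell^3/(pV_p^2t^2)\bigr)$. On the other hand,
translation invariance gives
\[
\Pv_p(G)\le\Pv_p\{Q(t)>x\}+\Pv_p\{Q(t)+n\le x\}
\le\Pv_p\{|Q(t)-V_pt|\ge\ell\}.
\]
Insert both bounds into \eqref{eq:com}. As $\ell\le17t^{2/3}$ for $t\ge1$,
\[
\Pv_p\{|Q(t)-V_pt|\ge\ell\}
\ge\frac14\exp\Bigl(-\frac{4\cdot17^3}{pV_p^2}\Bigr)=:\kappa>0 .
\]
On this event $X\ge1$. By \eqref{eq:hat}, $\hE_pX^m\ge(1-p)\kappa$ for all
$m>0$, once $t$ exceeds a threshold that depends only on $p$. Theorem
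\ref{tm:main} is proved.

\end{document}
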